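# Lindenstrauss' property A with and without strongly exposed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung, Martín and Rueda Zoca proved that, in a space with an equivalent locally uniformly rotund (LUR) norm, the Bishop–Phelps property forces strongly exposing functionals to be dense. Under the same hypothesis we prove that absolutely strongly exposing operators into every Banach space are dense, and we show that this conclusion is strictly stronger. For separable closed sets no renorming hypothesis is needed. In general one is needed: we construct spaces with property A whose unit balls have no extreme points, and a renorming of $\ell_\infty$ with property A whose unit ball is not dentable. We also prove that property A always implies its analogue for compact operators.

## 1. Introduction

Banach spaces are nonzero and over $\mathbb K=\mathbb R$ or $\mathbb C$, and $\mathbb T$ is the set of scalars of modulus one. For a bounded set $C\subset X$ and $T\in L(X,Y)$, put $\|T\|_C=\sup_{x\in C}\|Tx\|$.

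The set $C$ has the *Bishop–Phelps property* if, for every $Y$, the operators attaining this supremum are dense in $L(X,Y)$. The space $X$ has *property A* if $B_X$ has the Bishop–Phelps property, that is, if the set $\mathrm{NA}(X,Y)$ of norm attaining operators is always dense.

A sequence $(x_n)\subset C$ is *maximizing* for $T$ if $\|Tx_n\|\to\|T\|_C$. The operator $T$ *absolutely strongly exposes* $C$ if there is $x_0\in C$ such that $\operatorname{dist}(x_n,\mathbb Tx_0)\to0$ for every maximizing sequence. We denote the set of these operators by $\mathrm{ASE}(C,Y)$, and write $\mathrm{ASE}(X,Y)$ when $C=B_X$. The latter is a $G_\delta$ subset of $L(X,Y)$.

### Previous results

- Lindenstrauss [L1, Theorem 2] proved that if $X$ has property A and an equivalent LUR (respectively, strictly convex) norm, then $B_X$ is the closed convex hull of its strongly exposed (respectively, exposed) points.
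- Bourgain [B] proved that separable closed convex sets with the Bishop–Phelps property are dentable. He also proved that $\mathrm{ASE}(X,Y)$ is dense when $X$ has the Radon–Nikodým property. The same density holds under the other classical sufficient conditions for property A [CGMR, Proposition 4.2].
- The strongest necessary condition known to us is due to Jung, Martín and Rueda Zoca [JMR, Theorem 2.1]. *If $X$ has an equivalent LUR (respectively, strictly convex) norm and $C=\mathbb TC$ has the Bishop–Phelps property, then the functionals strongly exposing (respectively, exposing) $C$ are dense in $X^*$.*
- Residuality of $\mathrm{NA}(X,Y)$ implies density of $\mathrm{ASE}(X,Y)$ if $X$ and $Y^*$ are separable [JMR, Theorem 4.1], or if $Y=\mathbb K$ and $X$ has an equivalent LUR norm [MT].

The paper [JMR] leaves the following questions open.

- (Q2) Does property A imply that $\mathrm{ASE}(X,Y)$ is dense for every $Y$?
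- (Q3) Does residuality of $\mathrm{NA}(X,Y)$ imply density of $\mathrm{ASE}(X,Y)$?
- Does every LUR space have property A?

Even for separable $X$, question (Q2) is answered there only for special range spaces. The recent paper [CJ] uses these results with restrictions of the same kind.

### New results

**Theorem 1.** *Let $C\subset X$ be a bounded set that contains a nonzero point and has the Bishop–Phelps property, and let $Y$ be any Banach space. Let $\mathcal I$ be a linear subspace of $L(X,Y)$ that contains the rank-one operators and satisfies $TS\in\mathcal I$ for all $T\in\mathcal I$ and $S\in L(X,X)$.*

*(a) The operators in $\mathcal I$ attaining their supremum on $C$ are dense in $\mathcal I$.*

*(b) If $X$ has an equivalent strictly convex norm, those attaining it at a point that is unique up to rotation are dense in $\mathcal I$.*

*(c) If $X$ has an equivalent LUR norm, then $\mathrm{ASE}(C,Y)\cap\mathcal I$ is dense in $\mathcal I$.*

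*(d) If $C$ is closed and separable and $\mathcal I$ is closed, then $\mathrm{ASE}(C,Y)\cap\mathcal I$ is residual in $\mathcal I$, with no assumption on $X$.*

The theorem of [JMR] quoted above is the case $Y=\mathbb K$ of (b) and (c). (It is stated there without assuming $C=\mathbb TC$. Its conclusion must then be read up to rotations, as $C=(-1,1]\subset\mathbb R$ shows, and Theorem 1 contains that version too.)

Thus, for spaces with an equivalent LUR norm, and in particular for separable spaces, **property A is equivalent to the density of $\mathrm{ASE}(X,Y)$ for every $Y$.** In contrast, the necessary condition of [JMR] is not sufficient.

**Theorem 2.** *There is an equivalent LUR norm on $c_0$ that fails property A. In particular, density of the strongly exposing functionals does not imply property A.*

The next two theorems show that the hypothesis in Theorem 1(c) can be neither removed nor weakened to strict convexity, even for $C=B_X$ and $Y=\mathbb K$. Let $\ell_\infty^c(\Gamma)$ be the space of bounded, countably supported functions on $\Gamma$.

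**Theorem 3.** *Let $|\Gamma|=\mathfrak c$ and $a>1$. There are two renormings $X_1,X_2$ of $\ell_\infty^c(\Gamma)$, with $a^{-1}\|\cdot\|_\infty\le\|\cdot\|\le\|\cdot\|_\infty$, such that:*

*(a) Both spaces have property A.*

*(b) In both spaces the unit ball has no extreme points, all its nonempty relatively weakly open subsets have diameter $2$, and the dual norm is nowhere Gâteaux differentiable.*

*(c) For every $Y$, the set $\mathrm{NA}(X_1,Y)$ is residual, whereas $\mathrm{NA}(X_2,Y)$ is not.*

**Theorem 4.** *There is a space $X$ isomorphic to $\ell_\infty$ such that $\mathrm{NA}(X,Y)$ is residual for every $Y$ and every slice of $B_X$ has diameter $2$.*

Recall that $\ell_\infty$ has an equivalent strictly convex norm. All the constructions are in ZFC.

### Consequences

1. An element of $\mathrm{ASE}(X,Y)$ yields a strongly exposed point of $B_X$ [JMR, Lemma 1.2]. Hence $\mathrm{ASE}(X,Y)=\emptyset$ for the spaces in Theorems 3 and 4, and (Q2) and (Q3) have negative answers in general. Moreover, the renorming hypotheses in Lindenstrauss' theorem and the separability in Bourgain's theorem cannot be dropped.

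2. Apply Theorem 1(a) to the compact operators. If $X$ has property A, then every compact operator with domain $X$ is a limit of norm attaining compact operators. This answers [M, Question 1.2]. In [M] it was proved assuming that $X^*$ has the approximation property.

3. A space $X$ is a *dual differentiation space* [GKMS] if every continuous convex function on an open convex subset of $X^*$ that has weak\*-continuous subgradients on a residual set is Fréchet differentiable on a dense set. Whether every Banach space has this property is recorded as open in [JMR, §4]. By Theorem 4 and Šmulyan's test, $\ell_\infty$ does not.

4. Let $M$ be a complete separable metric space. Strongly exposed points of the ball of the real Lipschitz-free space $\mathcal F(M)$ are molecules (see [JMR, §5.1]). Hence $\mathcal F(M)$ has property A if and only if the strongly norm attaining Lipschitz maps from $M$ into every $Y$ are dense. This extends [JMR, Corollary 5.1] from scalar to arbitrary ranges.

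## 2. Proof of Theorem 1

As in [L1] and [JMR], we apply the Bishop–Phelps property to an isomorphism. The additional step is to return to the prescribed range space.

We may assume $C\subset B_X$. Let $q\le\|\cdot\|$ be an equivalent norm on $X$, to be specified in each case. Fix $T\in\mathcal I$ and $\varepsilon>0$, and define the equivalent norm
$$p(x)=\|Tx\|+\varepsilon q(x).$$
Let $0<\delta<1/2$. Approximating the identity $X\to(X,p)$, we obtain $S\in L(X,X)$ and $x_0\in C$ with
$$\|S-I\|<\delta,\qquad p(Sx_0)=\sup_{x\in C}p(Sx)=:M.$$
The operator $S$ is invertible, so $M>0$.

Put $u=Sx_0$. Choose $g\in X^*$ with $|g|\le q$ and $g(u)=q(u)$, and a unit vector $y\in Y$ with $Tu=\|Tu\|y$. Define
$$Rx=TSx+\varepsilon g(Sx)\,y.$$
Then $R\in\mathcal I$ and $\|R-T\|\le\delta\|T\|+2\varepsilon$. For $x\in C$,
$$\|Rx\|\le\|TSx\|+\varepsilon|g(Sx)|\le p(Sx)\le M=\|Rx_0\|.\tag{1}$$
This proves **(a)**.

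Let $(x_n)$ be maximizing for $R$. Choose $\theta_n\in\mathbb T$ so that $u_n=\theta_nSx_n$ satisfies $g(u_n)\ge0$. By (1),
$$p(u_n)\to M,\qquad q(u_n)-g(u_n)\to0.$$
Since $p$ and $q$ are equivalent, $q(u_n)$ is eventually bounded away from zero. Put $v_n=u_n/q(u_n)$ and $v=u/q(u)$. Then $g(v_n)\to1=g(v)$, so
$$q(v_n)=q(v)=1,\qquad q(v_n+v)\to2.\tag{2}$$

**(c)** Take $q$ to be LUR. By (2), $v_n\to v$, and therefore
$$u_n=\frac{p(u_n)}{p(v_n)}v_n\longrightarrow\frac{M}{p(v)}v=u.$$
Applying $S^{-1}$ gives $\theta_nx_n\to x_0$. So $R\in\mathrm{ASE}(C,Y)$.

**(b)** Take $q$ to be strictly convex. For a constant maximizing sequence, (2) gives $v_n=v$. The same computation then gives $x_n\in\mathbb Tx_0$.

**(d)** We use a norm of the kind introduced in [B]. Let $(z_k)_{k\ge1}$ be dense in $C$, let $z_0=0$, and put
$$d_k(x)=\operatorname{dist}(x,\mathbb Kz_k),\qquad q(x)^2=\sum_{k\ge0}2^{-k-1}d_k(x)^2.$$
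Every seminorm $d$ satisfies
$$2d(x)^2+2d(x')^2-d(x+x')^2\ge\big(d(x)-d(x')\big)^2.\tag{3}$$
Thus (2) implies $d_k(v_n)\to d_k(v)$ for every $k$.

Keep $T$ and $\varepsilon$ fixed and let $\delta$ be small. The constants in the following estimates depend only on $T$, $\varepsilon$ and $C$. Choose $k\ge1$ with $\|z_k-x_0\|<\delta$, so that $\|z_k-u\|<2\delta$. Since $M=\sup_Cp+O(\delta)$, the numbers $M$, $q(u)$ and $\|z_k\|$ are bounded above and bounded away from zero. In particular, $d_k(v)=O(\delta)$.

For large $n$ we therefore have $v_n=\lambda_nz_k+O(\delta)$ with scalars $\lambda_n=O(1)$. As $q(u_n)\le2$, this gives $u_n=\mu_nu+O(\delta)$ for some scalars $\mu_n$. Applying $p$ and using $p(u_n)\to M=p(u)$, we obtain $|\mu_n|=1+O(\delta)$ for large $n$. Hence every maximizing sequence for $R$ satisfies
$$\limsup_n\operatorname{dist}(x_n,\mathbb Tx_0)\le K\delta,\tag{4}$$
where $K$ is independent of $\delta$ and of the sequence.

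For $r>0$, let $\mathcal A_r$ be the set of $R'\in\mathcal I$ for which there are $x'\in C$ and $\eta>0$ such that
$$x\in C,\quad\|R'x\|>\|R'\|_C-\eta\quad\Longrightarrow\quad\operatorname{dist}(x,\mathbb Tx')<r.$$
This set is open in $\mathcal I$. By (4) it contains $R$ when $K\delta<r$, so it is dense. Thus $\bigcap_j\mathcal A_{1/j}$ is residual in the Banach space $\mathcal I$.

For an operator in this intersection, every maximizing sequence is totally bounded. Since $C$ is closed, the supremum is attained at some $\bar x\in C$. Every maximizing sequence then satisfies $\limsup_n\operatorname{dist}(x_n,\mathbb T\bar x)\le2/j$ for all $j$. So the operator belongs to $\mathrm{ASE}(C,Y)$. ∎

## 3. Proof of Theorem 2

For $k\ge1$ let $w_k=3\cdot4^{-k}$, so that $\sum w_k=1$, and let $t_k(x)=\sup_{j\ge k}|x_j|$. Define equivalent norms on $c_0$ by
$$N(x)^2=\frac{15}{16}\|x\|_\infty^2+\frac1{32}\sum_kw_k\big(|x_k|^2+t_k(x)^2\big),\qquad p(x)=\|x\|_\infty+\sum_k2^{-k}|x_k|.$$
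Put $X=(c_0,N)$ and $Y=(c_0,p)$. Note that $N\le\|\cdot\|_\infty$.

The norm $N$ is LUR, by Kadec's classical argument. Suppose $N(x^n)=N(x)=1$ and $N(x^n+x)\to2$. By (3) and the parallelogram identity for scalars, $x^n_k\to x_k$ and $t_k(x^n)\to t_k(x)$ for every $k$. Hence $\limsup_n\|x^n-x\|_\infty\le2t_k(x)$ for every $k$, so $x^n\to x$. It follows that every nonzero norm attaining functional on $X$ is strongly exposing. These functionals are dense by the Bishop–Phelps theorem.

Let $S$ be any operator on $c_0$ such that $\|Sx-x\|_\infty\le\frac14\|x\|_\infty$ for all $x$. These operators form a neighbourhood of the identity in $L(X,Y)$. We show that $S\notin\mathrm{NA}(X,Y)$. Put
$$M=\sup\{p(Sx):\|x\|_\infty\le1\}.$$
Then $M\le5/2$ and $M\le\|S\|_{L(X,Y)}$.

Suppose $\|z\|_\infty\le1$ and $z_k=0$. Then $\|z\pm e_k\|_\infty=1$, and
$$|(Sz)_k|\le\tfrac14,\qquad|(S(z\pm e_k))_k|\ge\tfrac34.$$
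The function $y\mapsto p(y)-2^{-k}|y_k|$ is convex, so $p(Sz)\le M-2^{-k-1}$.

Now let $\|x\|_\infty=1$. For each $k$, write $x=|x_k|x'+(1-|x_k|)z$, where $x'$ and $z$ agree with $x$ outside the coordinate $k$, $|x'_k|=1$ and $z_k=0$. This gives
$$p(Sx)\le M-2^{-k-1}(1-|x_k|).$$
Multiplying by $2^{-k}$ and summing, we get
$$p(Sx)\le M-\tfrac12D,\qquad\text{where }D=\sum_k4^{-k}(1-|x_k|)>0.$$
On the other hand, $t_k(x)\ge|x_k|$, and the quadratic mean dominates the arithmetic mean. Hence
$$N(x)\ge\frac{15}{16}+\frac1{16}\sum_kw_k|x_k|=1-\frac3{16}D.$$
Therefore $MN(x)\ge M-\frac{15}{32}D>p(Sx)$. By homogeneity, $p(Sx)<\|S\|_{L(X,Y)}N(x)$ for all $x\ne0$. ∎

## 4. A criterion for norm attainment

Schachermayer's property $\alpha$ [S] produces norm attaining operators by rank-one perturbations, using functionals that separate one point of a generating set from the others. We use the same perturbation, with single points replaced by sets that may have large diameter.

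Assume that $B_X=\overline{\operatorname{co}}(\mathbb TC)$. A *cell* $t$ consists of a nonempty set $C_t\subset C$, a functional $h_t\in X^*$ and a number $g_t\in(0,1/2]$ such that
$$h_t=1\ \text{ on }C_t,\qquad|h_t|\le1-2g_t\ \text{ on }C\setminus C_t.$$
In particular, $\|h_t\|=1$. For a given space $Y$, define the open set
$$O_t=\Big\{T\in L(X,Y):\ \sup\{\|Tx\|:x\in B_X,\ |h_t(x)|\le1-g_t\}<\|T\|\Big\}.$$
We also use an extra symbol $o$, with $C_o=C$ and $O_o=L(X,Y)$. Whether $s$ is a cell or $o$,
$$T\in O_s\quad\Longrightarrow\quad\|T\|=\sup_{x\in C_s}\|Tx\|.\tag{5}$$

A family $Q$ of cells is *rich for $s$* if for every $\varepsilon>0$ there is $c>0$ with the following property. For all $x\in C_s$ and $f\in B_{X^*}$, some $t\in Q$ satisfies
$$g_t\ge c,\qquad|f(z)-f(x)|\le\varepsilon g_t\quad\text{for all }z\in C_t.\tag{6}$$

**Lemma 5.** *Let $Q$ be rich for $s$, let $U\subset O_s$ be nonempty and open, and let $\eta>0$. There are $t\in Q$ and a nonempty open set $V\subset U\cap O_t$ such that*
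$$\inf_{z\in C_t}\|Rz\|>\|R\|-\eta\quad\text{for all }R\in V.\tag{7}$$

*Proof.* Choose $T\in U\setminus\{0\}$ and $0<\lambda<\eta$ such that $U$ contains the closed ball with centre $T$ and radius $\lambda$. Let $c$ correspond to $\varepsilon=\lambda/(4\|T\|)$. By (5) there is $x\in C_s$ with $Tx\ne0$ and $\|Tx\|>\|T\|-\lambda c/4$.

Put $y=Tx/\|Tx\|$ and choose a norm-one $y^*\in Y^*$ with $y^*(y)=1$. Take $t\in Q$ satisfying (6) for $x$ and $f=T^*y^*/\|T\|$. Define
$$R=T+\lambda h_t(\cdot)\,y\in U.$$
Then $\|R\|\le\|T\|+\lambda$. For $z\in C_t$,
$$\|Rz\|\ge\operatorname{Re}y^*(Tz)+\lambda\ge\|Tx\|-\frac{\lambda g_t}4+\lambda\ge\|T\|+\lambda-\frac{\lambda g_t}2.$$
So $R$ satisfies the inequality in (7).

If $x'\in B_X$ and $|h_t(x')|\le1-g_t$, then
$$\|Rx'\|\le\|T\|+\lambda-\lambda g_t\le\|R\|-\lambda g_t/2.$$
So $R\in O_t$. Both conditions are open, and a small ball $V$ around $R$ works. ∎

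**Lemma 6.** *Let $P$ be a family of cells. For each $s\in P\cup\{o\}$, let $Q(s)\subset P$ be rich for $s$. Suppose that $\bigcap_nC_{t_n}\ne\emptyset$ whenever $t_0=o$ and $t_n\in Q(t_{n-1})$ for all $n\ge1$. Then $\mathrm{NA}(X,Y)$ is residual for every $Y$.*

*Proof.* We use the Banach–Mazur theorem [K, Theorem 8.33]. Two players alternately choose nonempty open sets $U_1\supset V_1\supset U_2\supset\cdots$ in a topological space. A set is residual if the second player has a strategy ensuring that it contains $\bigcap_nV_n$.

In $L(X,Y)$, let the second player answer $U_n\subset O_{t_{n-1}}$ by applying Lemma 5 with $Q(t_{n-1})$ and $\eta=1/n$. This produces $t_n$ and $V_n\subset U_n\cap O_{t_n}$. By (7), every $R\in\bigcap_nV_n$ attains its norm at every point of $\bigcap_nC_{t_n}$. ∎

## 5. Proof of Theorem 3

Fixing more and more coordinates in $\ell_\infty^c(\Gamma)$ goes back to Day [D]. We add coordinates, called flags, that allow a single functional to enforce such a restriction. Our use of stationary sets follows a standard method for constructing Baire spaces; compare [FK].

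### The spaces

Take $\Gamma=\omega_1\times\mathbb R$ and $E=\ell_\infty^c(\Gamma)$. The *height* of $\gamma=(\alpha,r)$ is $\operatorname{ht}\gamma=\alpha$. Let $P_\alpha$ be multiplication by the indicator of the coordinates of height less than $\alpha$.

Every $x\in E$ satisfies $P_\alpha x=x$ for all large $\alpha<\omega_1$. Likewise, every $f\in E^*$ satisfies $f=f\circ P_\alpha$ for all large $\alpha$. To see this, take $x_n\in B_E$ with $|f(x_n)|\to\|f\|$, and suppose $P_\alpha x_n=x_n$ for all $n$. If $v\in B_E$ and $P_\alpha v=0$, disjointness of supports gives $|f(x_n)|+|f(v)|\le\|f\|$. Hence $f(v)=0$.

Since $|E|=\mathfrak c$, we can fix a surjection $r\mapsto u_r$ from $\mathbb R\setminus\{0\}$ onto $E$. Call $\gamma$ a *flag* of $x\in E$ if $|x(\gamma)|>1$. Given $\Sigma\subset\omega_1$, let $C$ be the set of all $x\in E$ such that:

- **(C1)** every flag $\gamma=(\alpha,r)$ of $x$ satisfies $x(\gamma)=a$, $r\ne0$ and $P_\alpha x=u_r$;
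- **(C2)** the supremum of every strictly increasing infinite sequence of heights of flags of $x$ belongs to $\Sigma$.

Then $B_E\subset C\subset aB_E$. Let $X=X_\Sigma$ be $E$ with unit ball $\overline{\operatorname{co}}(\mathbb TC)$. Its norm satisfies the required inequalities.

### Proof of (b), for every $\Sigma$

Let $x\in B_X$ and $f_1,\dots,f_m\in X^*$. Choose a countable set $D\subset C$ such that $x\in\overline{\operatorname{co}}(\mathbb TD)$ and $\sup_D|f_1|=\|f_1\|$. Choose $\alpha$ such that $P_\alpha z=z$ for all $z\in D$ and $f_i=f_i\circ P_\alpha$ for all $i$.

Let $e$ be the unit vector at $(\alpha,0)$, and let $e^*$ be evaluation at this coordinate. No element of $C$ has $(\alpha,0)$ as a flag, so $\|e\|=\|e^*\|=1$. Moreover,
$$z+\theta e\in C\qquad(z\in D,\ \theta\in\mathbb T).$$
Hence $x\pm e\in B_X$, while $f_i(e)=0$ for all $i$. Thus $x$ is not extreme, and each of its relative weak neighbourhoods has diameter $2$.

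Testing on the points $z+\theta e$ also gives $\|f_1+\lambda e^*\|=\|f_1\|+|\lambda|$ for every scalar $\lambda$. So the dual norm is not Gâteaux differentiable at $f_1$.

### Cells and chains

If $C_\gamma=\{z\in C:z(\gamma)=a\}$ is nonempty, we regard $\gamma$ as a cell, with
$$h_\gamma(z)=z(\gamma)/a,\qquad g_\gamma=g:=\tfrac12(1-1/a).$$
Put $\operatorname{ht}o=0$. For $s$ a cell or $o$, and for $\beta<\omega_1$, let $Q_\beta(s)$ be the family of cells $\gamma$ with
$$C_\gamma\subset C_s,\qquad\operatorname{ht}\gamma>\max\{\beta,\operatorname{ht}s\}.$$

**Claim 1.** *The family $Q_\beta(s)$ is rich for $s$.*

Let $x\in C_s$ and $f\in X^*$. Choose $\alpha>\max\{\beta,\operatorname{ht}s\}$ with $P_\alpha x=x$ and $f=f\circ P_\alpha$. Choose $r\ne0$ with $u_r=x$, and put $\gamma=(\alpha,r)$.

The vector $x+ae_\gamma$ satisfies (C1) and (C2), so $\gamma$ is a cell. By (C1), every $z\in C_\gamma$ satisfies $P_\alpha z=x$. Therefore $z\in C_s$ and $f(z)=f(x)$. Thus $\gamma\in Q_\beta(s)$, and (6) holds with $c=g$.

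**Claim 2.** *Let $(\gamma_n)$ be cells such that the sets $C_{\gamma_n}$ decrease and the heights $\alpha_n$ strictly increase. Put $\alpha=\sup_n\alpha_n$.*

*(i) If $\alpha\in\Sigma$, then $\bigcap_nC_{\gamma_n}\ne\emptyset$.*

*(ii) If $\alpha\notin\Sigma$, then no operator in $\bigcap_nO_{\gamma_n}$ attains its norm.*

For (i), pick $z_n\in C_{\gamma_n}$. By (C1), $P_{\alpha_n}z_m=P_{\alpha_n}z_n$ for $m\ge n$. So there is $z\in E$ with $P_\alpha z=z$ and $P_{\alpha_n}z=P_{\alpha_n}z_n$ for all $n$. Each flag of $z$ has height below some $\alpha_n$, so (C1) is inherited from $z_n$. A strictly increasing sequence of heights of flags of $z$ either has supremum $\alpha$ or stays below some $\alpha_n$. In both cases its supremum is in $\Sigma$. Thus $z\in C$, and $z(\gamma_n)=z_{n+1}(\gamma_n)=a$ for all $n$.

For (ii), condition (C2) shows that each $z\in C$ has only finitely many of the $\gamma_n$ as flags. The continuous seminorm $\limsup_n|h_{\gamma_n}(\cdot)|$ is therefore at most $1-2g$ on $C$, and hence on $B_X$. If an operator in $\bigcap_nO_{\gamma_n}$ attained its norm at $x\in B_X$, we would have $|h_{\gamma_n}(x)|>1-g$ for all $n$, a contradiction.

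### Proof of (a) and (c)

Let $X_1$ be the space $X_\Sigma$ with $\Sigma=\omega_1$. By Claims 1 and 2(i), Lemma 6 applies with $Q(s)=Q_0(s)$. So $\mathrm{NA}(X_1,Y)$ is residual, and in particular dense, for every $Y$.

For $X_2$, choose $\Sigma$ so that both $\Sigma$ and $\omega_1\setminus\Sigma$ are stationary, that is, both meet every closed unbounded subset of $\omega_1$. Such sets exist [J, Chapter 8]. Fix $Y$, a nonempty open set $U\subset L(X_2,Y)$, and dense open sets $G_n\subset L(X_2,Y)$. It suffices to show that $U\cap\bigcap_nG_n$ contains both an operator that attains its norm and one that does not.

We define $\gamma_\sigma$ and nonempty open sets $V_\sigma\subset O_{\gamma_\sigma}$ for all finite sequences $\sigma$ of countable ordinals. Start with $\gamma_\emptyset=o$ and $V_\emptyset=U$. If $\tau=\sigma^\frown\beta$ has length $n$, apply Lemma 5 to $Q_\beta(\gamma_\sigma)$ and $V_\sigma\cap G_n$. After shrinking the resulting open set, we obtain $\gamma_\tau\in Q_\beta(\gamma_\sigma)$ and $V_\tau$ such that
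$$\overline{V_\tau}\subset V_\sigma\cap G_n\cap O_{\gamma_\tau},\qquad\operatorname{diam}V_\tau<1/n,$$
$$\inf_{z\in C_{\gamma_\tau}}\|Rz\|>\|R\|-1/n\qquad(R\in V_\tau).\tag{8}$$

Let $H$ be the set of nonzero limit ordinals $\alpha<\omega_1$ such that $\operatorname{ht}\gamma_\sigma<\alpha$ whenever all entries of $\sigma$ are below $\alpha$. This set is closed. It is also unbounded: there are only countably many finite sequences below a countable ordinal, so one can close off in $\omega$ steps.

Given $\alpha\in H$, choose $\beta_n\uparrow\alpha$ with $\beta_n<\alpha$, and put $\sigma_n=(\beta_1,\dots,\beta_n)$. Then $\beta_n<\operatorname{ht}\gamma_{\sigma_n}<\alpha$. So the cells $\gamma_{\sigma_n}$ satisfy the hypothesis of Claim 2, with supremum $\alpha$. By completeness there is
$$R_\alpha\in\bigcap_nV_{\sigma_n}\subset U\cap\bigcap_nG_n.$$
If $\alpha\in\Sigma$, then $R_\alpha$ attains its norm, by Claim 2(i) and (8). If $\alpha\notin\Sigma$, it does not, by Claim 2(ii). Both cases occur, because $H$ meets $\Sigma$ and its complement. ∎

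## 6. Proof of Theorem 4

We use decreasing subsets of $B_{\ell_\infty}$ with infinitely many free coordinates, as in the classical proof that $\ell_\infty$ has no equivalent LUR norm [L2]. Each decreasing sequence will be recorded in a second copy of $\ell_\infty$.

For a functional $f$ on $\ell_\infty(I)$ and $A\subset I$, let $|f|(A)$ be the norm of its restriction to the vectors supported in $A$. For pairwise disjoint sets $A_j$ we have $\sum_j|f|(A_j)\le\|f\|$.

### The space

A *box* is a set
$$F(u,A)=\{v\in B_{\ell_\infty}:v=u\text{ outside }A\},$$
where $u\in B_{\ell_\infty}$ and $A\subset\mathbb N$ is infinite. Boxes are weak\* compact and have diameter $2$.

Let $W=\ell_\infty(\mathbb N^3)$. A *node of length $n\ge1$* is a tuple
$$t=(k,d,F_1,\dots,F_n),$$
where $k\in\mathbb N$, $d\in\frac18B_W$, and $F_1\supset\dots\supset F_n$ are boxes (repetitions are allowed). A *branch* is an infinite sequence $b=(k,d,F_1,F_2,\dots)$ of the same kind. It *passes through* the nodes $b|n=(k,d,F_1,\dots,F_n)$.

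There are $\mathfrak c$ nodes, and every countably infinite set contains $\mathfrak c$ infinite subsets with pairwise finite intersections. So we can assign to each node $t=(k,d,F_1,\dots,F_n)$ an infinite set
$$A_t\subset N_{k,n}:=\{k\}\times\{n\}\times\mathbb N$$
in such a way that $A_s\cap A_t$ is finite for $s\ne t$. Let $w_t\in W$ be the indicator of $A_t$. Let $w_t^*$ be the limit along a free ultrafilter containing $A_t$. Then $\|w_t^*\|=1$ and $w_t^*(w_s)=\delta_{st}$.

For a branch $b=(k,d,F_1,F_2,\dots)$, put
$$a_b=d+\sum_{n\ge1}2^{-n}w_{b|n},\qquad F_b=\bigcap_nF_n.$$
By compactness, $F_b\ne\emptyset$. In $\ell_\infty\times W$, define
$$C=\bigcup_bF_b\times\{a_b\},\qquad B=\overline{\operatorname{co}}(\mathbb TC).$$
We claim that
$$B_{\ell_\infty}\times\tfrac18B_W\subset B\subset B_{\ell_\infty}\times B_W.\tag{9}$$
The second inclusion holds because $\|a_b\|\le\frac18+\frac12$. For the first, let $(v,d)\in B_{\ell_\infty}\times\frac18B_W$. Choose a box $F$ containing $v$, and put $b_k=(k,d,F,F,\dots)$. The vectors $a_{b_k}-d$ are bounded and disjointly supported. So the averages of the points $(v,a_{b_k})\in C$ converge to $(v,d)$.

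Let $X$ be $\ell_\infty\times W$ with unit ball $B$. By (9), $X$ is isomorphic to $\ell_\infty$, and $\|(v,0)\|=\|v\|_\infty$.

### Nodes are cells

For a node $t=(k,d,F_1,\dots,F_n)$, let $C_t$ be the union of the sets $F_b\times\{a_b\}$ over all branches $b$ through $t$. Put $r=(k,d,F_1)$, and define functionals on $W$ by
$$\varphi=\frac{w_r^*}{w_r^*(d)+1/2},\qquad\psi=w_t^*-w_t^*(d)\,\varphi.$$
The denominator has modulus at least $3/8$. For a branch $b$ there are three cases.

- If $b$ passes through $t$, then $\varphi(a_b)=1$ and $\psi(a_b)=2^{-n}$.
- If $b$ passes through $r$ but not through $t$, then $\varphi(a_b)=1$ and $\psi(a_b)=0$.
- If $b$ does not pass through $r$, then $|\varphi(a_b)|\le\frac13$ and $|\psi(a_b)|\le\frac18+\frac1{24}=\frac16$.

Hence the functional
$$h_t(v,w)=\frac{\varphi(w)+\psi(w)}{1+2^{-n}}$$
equals $1$ on $C_t$. On $C\setminus C_t$ its modulus is at most $(1+2^{-n})^{-1}\le1-2^{-n-1}$. So $t$ is a cell, with $g_t=2^{-n-2}$.

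### Richness

Let $Q(s)$ be the family of nodes properly extending $s$. Here $o$ has length $0$ and is extended by every node. We show that $Q(s)$ is rich for $s$.

Let $s$ have length $n\ge0$, and let $\varepsilon>0$. Choose an integer $L\ge128/\varepsilon$, and put $c=2^{-n-L-2}$.

Let $x=(v,a_b)\in C_s$, where $b=(k,d,F_1,F_2,\dots)$ extends $s$ and $v\in F_b$. Let $f=(f_1,f_2)\in B_{X^*}$. By (9), $\|f_2\|\le8$. Put
$$\nu_m=\sum_{j\ge m}2^{m-j}|f_2|(N_{k,j}).$$
Then $\sum_m\nu_m\le2\|f_2\|\le16$. Hence there is $m$ with $n<m\le n+L$ and $\nu_m\le\varepsilon/8$. Put $g=2^{-m-2}$, so that $g\ge c$.

Since $v\in F_m$, we can write $F_m=F(v,A)$. Splitting $A$ into infinitely many infinite sets, we find an infinite $A'\subset A$ with $|f_1|(A')\le\varepsilon g/4$. Define
$$t=(k,d,F_1,\dots,F_{m-1},F(v,A')).$$
Then $t\in Q(s)$ and $g_t=g$.

Let $z=(v',a_{b'})\in C_t$, where $b'$ passes through $t$ and $v'\in F_{b'}$. The vector $v'-v$ is supported in $A'$ and has norm at most $2$. Thus
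$$|f_1(v'-v)|\le\varepsilon g/2.$$
Also,
$$a_{b'}-a_b=\sum_{j\ge m}2^{-j}(w_{b'|j}-w_{b|j}),$$
and $w_{b'|j}-w_{b|j}$ has norm at most $1$ and is supported in $N_{k,j}$. Therefore
$$|f_2(a_{b'}-a_b)|\le2^{-m}\nu_m\le\varepsilon g/2.$$
Adding the two estimates gives (6).

### Conclusion

A sequence of nodes $t_n$, each properly extending the previous one, determines a branch $b$. Then $\bigcap_nC_{t_n}$ contains the nonempty set $F_b\times\{a_b\}$. By Lemma 6, $\mathrm{NA}(X,Y)$ is residual for every $Y$.

Finally, consider a slice $\{z\in B:\operatorname{Re}f(z)>1-\eta\}$, where $\|f\|=1$ and $\eta>0$. It contains a point $\theta x$ with $\theta\in\mathbb T$ and $x\in C$. By the richness of $Q(o)$, applied with $\varepsilon$ small enough, it contains $\theta C_t$ for some node $t$.

Let $F$ be the last box of $t$, and extend $t$ to a branch $b$ by repeating $F$. Then $C_t\supset F\times\{a_b\}$, and this set has diameter $2$ in $X$. So the slice has diameter $2$. ∎

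## References

[B] J. Bourgain, *On dentability and the Bishop–Phelps property*, Israel J. Math. 28 (1977).

[CGMR] R. Chiclana, L. C. García-Lirola, M. Martín, A. Rueda Zoca, *Examples and applications of the density of strongly norm attaining Lipschitz maps*, Rev. Mat. Iberoam. 37 (2021); arXiv:1907.07698.

[CJ] G. Choi, M. Jung, *On absolute strong exposure for Lipschitz maps*, arXiv:2607.08367.

[D] M. M. Day, *Strict convexity and smoothness of normed spaces*, Trans. Amer. Math. Soc. 78 (1955).

[FK] W. G. Fleissner, K. Kunen, *Barely Baire spaces*, Fund. Math. 101 (1978).

[GKMS] J. R. Giles, P. S. Kenderov, W. B. Moors, S. D. Sciffer, *Generic differentiability of convex functions on the dual of a Banach space*, Pacific J. Math. 172 (1996).

[J] T. Jech, *Set Theory*, 3rd edition, Springer, 2003.

[JMR] M. Jung, M. Martín, A. Rueda Zoca, *Residuality in the set of norm attaining operators between Banach spaces*, J. Funct. Anal. 284 (2023). Numbering follows arXiv:2203.04023.

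[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[L1] J. Lindenstrauss, *On operators which attain their norm*, Israel J. Math. 1 (1963).

[L2] J. Lindenstrauss, *Weakly compact sets: their topological properties and the Banach spaces they generate*, Ann. of Math. Studies 69 (1972).

[M] M. Martín, *The version for compact operators of Lindenstrauss properties A and B*, RACSAM 110 (2016); arXiv:1502.07084.

[MT] W. B. Moors, N. Ö. Tan, *Dual differentiation spaces*, Bull. Aust. Math. Soc. 99 (2019).

[S] W. Schachermayer, *Norm attaining operators and renormings of Banach spaces*, Israel J. Math. 44 (1983).
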